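\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\FZ}{\mathbb{Z}}
\DeclareMathOperator{\bbe}{\mathbf{e}}

\title[Generalized Dedekind sums modulo one]{An elementary proof of the congruence and the equidistribution of generalized Dedekind sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jun and Lee determined the fractional part of the normalized generalized Dedekind sum $R(i,j)q^{i+j-2}s_{ij}(p,q)$ and showed that it is equidistributed. We give short elementary proofs of both theorems, with the same constant $R(i,j)$. The fractional part is read off from the double zero of a trinomial. Equidistribution then follows from Parseval's identity and the Chinese remainder theorem. No Todd series, reciprocity law, continued fraction or bound of Weil type is used.
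\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $p$ and $q\ge1$ be coprime integers, and let $\bar B_n$ be the $n$-th periodic Bernoulli function. The classical Dedekind sum
$$
s(p,q)=\sum_{k=0}^{q-1}\bar B_1\Big(\frac kq\Big)\bar B_1\Big(\frac{pk}q\Big)
$$
comes from the transformation law of $\log\eta(\tau)$. It satisfies Rademacher's congruence (cf.\ \cite{RG})
\begin{equation}\label{rademacher}
12s(p,q)-\frac{p'+p}{q}\in\FZ,\qquad pp'\equiv1\pmod q,
\end{equation}
which turns the Weyl sums of $12s(p,q)$ into Kloosterman sums. This link is the starting point of the equidistribution theorems of Vardi \cite{Vardi} and Myerson \cite{Myerson}.

Our subject is the generalization
$$
s_{ij}(p,q):=\sum_{k=0}^{q-1}\bar B_i\Big(\frac kq\Big)\bar B_j\Big(\frac{pk}q\Big),\qquad i,j\ge1,
$$
which goes back to Apostol \cite{Apostol} and Carlitz \cite{Carlitz}. Throughout, the weight $N=i+j$ is even. Write $B_N=\alpha_N/\beta_N$ in lowest terms with $\beta_N>0$. Let $r_N$ be the least common denominator of the numbers
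$$
\beta_N\binom Nm B_mB_{N-m},\qquad m\text{ even},\quad 2\le m\le N-2,
$$
so that $r_2=1$, and put
$$
R(i,j):=\binom Ni\beta_Nr_N .
$$
The main theorem of Jun and Lee extends \eqref{rademacher} to every even weight.

\begin{thm}[main theorem, {\cite[Thm.~1.1]{JL}}]\label{general}
If $pp'\equiv1\pmod q$, then
$$
R(i,j)q^{N-2}s_{ij}(p,q)-\frac{\alpha_Nr_N}{q}\left(\binom{N-1}{i}p'^{\,i}+\binom{N-1}{j}p^{j}\right)\in\FZ .
$$
\end{thm}

The Weyl sums of $R(i,j)q^{N-2}s_{ij}(p,q)$ are therefore of the following kind.

\begin{defn}[Generalized Kloosterman sum]
For $f\in\FZ[z,z^{-1}]$ and $q\ge1$, let
$$
K(f,q):=\sum_{z\in(\FZ/q\FZ)^*}\bbe\Big(\frac{f(z)}q\Big),
$$
where $f(z)$ is computed in $\FZ/q\FZ$.
\end{defn}

Cancellation in these sums gives the second theorem of Jun and Lee. As in their paper, the pairs $(p,q)$ are listed by increasing $q$.

\begin{thm}[{\cite[Thm.~1.3]{JL}}]\label{main}
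The fractional parts of the numbers
$$
R(i,j)q^{N-2}s_{ij}(p,q),\qquad 0<p<q,\quad (p,q)=1,
$$
are equidistributed in $[0,1)$.
\end{thm}

In \cite{JL}, Thm.~\ref{general} is obtained by realizing $s_{ij}(p,q)$ as a coefficient of the Todd series of a lattice cone, decomposing the cone along the continued fraction of $q/p$, and applying the cocycle property of Todd series. Thm.~\ref{main} is deduced there from the purity theorem of Denef and Loeser \cite{DL}, together with a separate analysis of prime power moduli. The other proofs known to us are in the sequels by Chae, Jun and Lee, which treat higher dimensions \cite{CJL} and an explicit formula of Hickerson type \cite{LJC}. They also rest on the Todd cocycle and on bounds of Weil type.

Here we work directly with the sum defining $s_{ij}(p,q)$. The point is that the trinomial
$$
Nx^iy^j-ip^jx^N-jp^{-i}y^N
$$
has a double zero along the line $y=px$. At primes dividing $q$, this lets us replace each summand of $s_{ij}(p,q)$ by two values of the single polynomial $B_N(x)$, and these can be summed at once. For Thm.~\ref{main} we use the average over $q$ that is already in the statement, so that no individual Kloosterman sum has to be estimated.

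Both arguments have antecedents. For $N=2$ the trinomial is a multiple of a square, and expanding a square is the device behind the arithmetic proof of the reciprocity law by Rademacher and Whiteman \cite{RW}. Expanding powers of the residues of $pk$ modulo $q^2$ is familiar from Voronoi's congruence \cite[Ch.~15]{IR}. Formula \eqref{AM} below is the easy case of a theorem of Almkvist and Meurman \cite{AM}. The idea of playing a mean square against the Chinese remainder theorem is Hooley's \cite{Hooley}, and was put in a general form by Kowalski and Soundararajan \cite{KS}. We prove everything that we take from these sources.

Sec.~2 shows the idea in weight two and states Weyl's criterion. Thm.~\ref{general} is proved in Sec.~3, and Thm.~\ref{main} in Sec.~4.

\medskip
\begin{center}
\bf Notations and standard facts
\end{center}

\begin{itemize}
\item We write $\bbe(x)=\exp(2\pi\sqrt{-1}\,x)$.
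\item The letter $\ell$ stands for a prime, and $\FZ_{(\ell)}$ is the ring of rational numbers with denominator prime to $\ell$. A number lying in every $\FZ_{(\ell)}$ is an integer.
\item For $0\le k<q$, we let $k^*$ be the least nonnegative residue of $pk$ modulo $q$. The map $k\mapsto k^*$ permutes $\{0,\dots,q-1\}$.
\item Bernoulli polynomials and numbers are given by $ze^{xz}/(e^z-1)=\sum_n B_n(x)z^n/n!$ and $B_n=B_n(0)$. Thus $B_0=1$, $B_1=-\frac12$, $B_2=\frac16$, and $B_n=0$ for odd $n\ge3$. The function $\bar B_n$ has period $1$ and agrees with $B_n(x)$ on $[0,1)$, except that $\bar B_1(0)=0$.
\item The generating function gives, for $n\ge 1$,
\begin{equation}\label{basic}
B_n(x)=\sum_{m=0}^n\binom nmB_mx^{n-m},\qquad B_n(x+1)-B_n(x)=nx^{n-1},
\end{equation}
as well as Raabe's formula
\begin{equation}\label{raabe}
\sum_{k=0}^{q-1}B_n\Big(\frac kq\Big)=\sum_{k=0}^{q-1}B_n\Big(\frac{k^*}q\Big)=q^{1-n}B_n .
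\end{equation}
\item By the von Staudt--Clausen theorem \cite[Ch.~15]{IR}, for even $n\ge2$ the denominator of $B_n$ is the product of the primes $\ell$ with $\ell-1\mid n$. We only use that $6\mid\beta_N$, and that $\ell B_n\in\FZ_{(\ell)}$ for all $n$ and $\ell$.
\end{itemize}

\section{The case of classical Dedekind sums}

\subsection{Rademacher's congruence from a square}
This subsection is only motivation. Suppose that $n=y-px$ is an integer. Since $B_2(x)=B_1(x)^2-\frac1{12}$, completing the square gives
$$
p^2B_2(x)-2pB_1(x)B_1(y)+B_2(y)=n^2+(p-1)n+\frac{p^2-3p+1}6\in\frac16\FZ .
$$
Summing over $(x,y)=(k/q,k^*/q)$ by \eqref{raabe}, we find $12p\,s(p,q)-(p^2+1)/q\in\FZ$. This is \eqref{rademacher} multiplied by $p$, and the factor $p$ can be cancelled at every prime dividing $q$. For this reason we shall treat those primes separately from the others.

\subsection{Weyl's criterion}\label{weyl}
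A real sequence $(x_n)$ is equidistributed modulo $1$ if and only if $\sum_{n\le M}\bbe(mx_n)=o(M)$ for every integer $m\neq0$ \cite{Weyl}. The number of coprime pairs $0<p<q\le X$ is asymptotic to $3X^2/\pi^2$, and at most $X$ of them share the same $q$. Hence numbers $x_{p,q}$, listed by increasing $q$, are equidistributed modulo $1$ as soon as
\begin{equation}\label{criterion}
\sum_{q\le X}\ \sum_{\substack{0<p<q\\(p,q)=1}}\bbe(mx_{p,q})=o(X^2)\qquad\text{for every integer }m\ne0 .
\end{equation}

\section{Generalized Dedekind sums, one prime at a time}

We abbreviate
$$
a=\binom{N-1}i,\qquad b=\binom{N-1}j,\qquad c=\binom Ni,
$$
so that
\begin{equation}\label{abc}
a+b=c,\qquad Na=jc,\qquad Nb=ic .
\end{equation}
We work with the sum
$$
S:=\sum_{k=0}^{q-1}B_i\Big(\frac kq\Big)B_j\Big(\frac{k^*}q\Big).
$$
It agrees with $s_{ij}(p,q)$ except possibly in the term $k=0$, so $S-s_{ij}(p,q)$ is either $0$ or $B_iB_j$. In this section $A=\FZ_{(\ell)}$.

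\subsection{Primes dividing $q$}

\begin{prop}\label{dividing}
If $\ell\mid q$, then
$$
cq^NS-qB_N\big(ap^{-i}+bp^j\big)\in\frac{q^2}6A .
$$
\end{prop}

\begin{proof}
Since $\ell\mid q$, the numbers $p^{-1}$, $q/2$ and $q/6$ lie in $A$. In particular $I=\frac{q^2}6A$ is an ideal of $A$, and it contains $q^2/2$. It also contains $q^mB_m$ for every $m\ge2$: for $m=2$ this is its generator, and for $m\ge3$ we use $qB_m\in A$. So by \eqref{basic}, for integers $x$ and $n\ge1$,
\begin{equation}\label{firstorder}
P_n(x):=q^nB_n\Big(\frac xq\Big)\equiv x^n-\frac q2\,nx^{n-1}\pmod I .
\end{equation}

Consider the trinomial
$$
\Phi(x,y)=cx^iy^j-bp^jx^N-ap^{-i}y^N\in A[x,y].
$$
The three identities \eqref{abc} say that $\Phi$ and its partial derivatives $\Phi_y$, $\Phi_x$ vanish on the line $y=px$. Let $x,y$ be integers with $y\equiv px\pmod q$. Expanding in powers of $y-px$, we get
$$
\Phi(x,y)\in q^2A,\qquad \Phi_x(x,y),\ \Phi_y(x,y)\in qA .
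$$
On the other hand, \eqref{firstorder} gives
\begin{multline*}
cP_i(x)P_j(y)-bp^jP_N(x)-ap^{-i}P_N(y)\\
\equiv\Phi-\frac q2(\Phi_x+\Phi_y)+\frac{q^2}4\,ijc\,x^{i-1}y^{j-1}\pmod I .
\end{multline*}
All three terms on the right lie in $\frac{q^2}2A\subset I$, the last one because $ic=Nb$ is even. Thus the left side lies in $I$.

Now sum the left side over $(x,y)=(k,k^*)$ for $0\le k<q$. We have $\sum P_i(k)P_j(k^*)=q^NS$, and $\sum P_N(k)=\sum P_N(k^*)=qB_N$ by \eqref{raabe}. This is the assertion.
\end{proof}

\subsection{Primes not dividing $q$}

\begin{prop}\label{notdividing}
If $\ell\nmid q$, then $S\in A+B_iB_jA$.
\end{prop}

\begin{proof}
We first check that
\begin{equation}\label{AM}
B_n(x)-B_n\in A\qquad\text{for all }x\in A .
\end{equation}
Choose an integer $t\ge0$ with $x-t\in\ell A$. The polynomial $\ell B_n(X)$ has coefficients in $A$, so $B_n(x)-B_n(t)\in A$. The difference equation in \eqref{basic} shows that $B_n(t)-B_n\in\FZ$, and \eqref{AM} follows.

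Since $q$ is a unit of $A$, we conclude that $A$ contains
$$
\sum_{k=0}^{q-1}\Big(B_i\Big(\frac kq\Big)-B_i\Big)\Big(B_j\Big(\frac{k^*}q\Big)-B_j\Big)
=S-B_iB_j\big(q^{1-i}+q^{1-j}-q\big),
$$
where the equality comes from \eqref{raabe}.
\end{proof}

\subsection{Proof of Thm.~\ref{general}}
Put $D=\beta_Nr_N$ and $R=R(i,j)=cD$. Then
\begin{equation}\label{three}
6\mid D,\qquad DB_N=\alpha_Nr_N\in\FZ,\qquad RB_iB_j\in\FZ .
\end{equation}
For even $i,j$ the last property holds by the definition of $r_N$. For odd $i,j$ we have $B_iB_j=0$, unless $i=j=1$, and then $RB_iB_j=3$.

By \eqref{three} we may replace $s_{ij}(p,q)$ by $S$ in the theorem. It remains to show that
$$
E:=Rq^{N-2}S-\frac{DB_N}{q}\big(ap'^{\,i}+bp^j\big)
$$
lies in $A=\FZ_{(\ell)}$ for every prime $\ell$.

If $\ell\nmid q$, both terms of $E$ lie in $A$, by Prop.~\ref{notdividing} and \eqref{three}.

If $\ell\mid q$, then $p'\equiv p^{-1}\pmod{qA}$, so replacing $p'$ by $p^{-1}$ changes $E$ by an element of $A$. After this replacement, $E$ is $D/q^2$ times the number in Prop.~\ref{dividing}. It therefore lies in $\frac D6A\subset A$. \qed

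\begin{remark}
Only \eqref{three} was used about $r_N$. Hence Thm.~\ref{general} stays true when $r_N$ is replaced throughout by the denominator of the single number $\beta_N\binom NiB_iB_j$. For odd $i,j$ this denominator is $1$, whereas $r_6=2$ and $r_8=3$.
\end{remark}

\section{An average bound for generalized Kloosterman sums}

Fix a nonconstant Laurent polynomial $f\in\FZ[z,z^{-1}]$, with exponents in $[-d,d]$.

\subsection{Prime moduli}

\begin{lem}\label{parseval}
For all sufficiently large primes $\ell$,
$$
\sum_{t=1}^{\ell-1}\frac{|K(tf,\ell)|}{\ell}\le\sqrt{2d\ell}.
$$
\end{lem}

\begin{proof}
For large $\ell$, the image of $f$ in $\FF_\ell[z,z^{-1}]$ is nonconstant. For each $\lambda\in\FF_\ell$, the polynomial $z^d(f(z)-\lambda)$ is then nonzero of degree at most $2d$. So $f$ takes each value at most $2d$ times on $\FF_\ell^*$. By orthogonality of characters,
$$
\sum_{t=0}^{\ell-1}|K(tf,\ell)|^2=\ell\cdot\#\big\{(z_1,z_2)\in(\FF_\ell^*)^2\ \big|\ f(z_1)=f(z_2)\big\}\le2d\ell^2 .
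$$
The Cauchy--Schwarz inequality gives the lemma.
\end{proof}

\subsection{Averaging over the modulus}

\begin{prop}\label{average}
We have $\sum_{q\le X}|K(f,q)|=o(X^2)$ as $X\to\infty$.
\end{prop}

\begin{proof}
Let $Q$ run over the prime powers exactly dividing $q$, and let $t_Q$ be an inverse of $q/Q$ modulo $Q$. Then $1/q\equiv\sum_Qt_Q/Q\pmod 1$, so the Chinese remainder theorem gives
\begin{equation}\label{crt}
\frac{|K(f,q)|}q=\prod_Q\frac{|K(t_Qf,Q)|}Q .
\end{equation}
For a prime $\ell$, define
$$
w_\ell(q)=
\begin{cases}
|K(t_\ell f,\ell)|/\ell&\text{if $\ell\mid q$ and $\ell^2\nmid q$,}\\
1&\text{otherwise.}
\end{cases}
$$
Every factor in \eqref{crt} is at most $1$. Hence, for any finite set $\mathcal P$ of primes,
$$
\frac{|K(f,q)|}q\le\prod_{\ell\in\mathcal P}w_\ell(q).
$$

The value $w_\ell(q)$ depends only on $q$ modulo $\ell^2$. The first case of the definition occurs for $\ell-1$ residue classes, and on these classes $t_\ell$ takes each nonzero value modulo $\ell$ once. By Lemma~\ref{parseval}, there is an $\ell_0$ such that for $\ell>\ell_0$ the mean of $w_\ell$ over a period is at most
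$$
\frac{\ell^2-(\ell-1)+\sqrt{2d\ell}}{\ell^2}\le1-\frac1{2\ell}.
$$
The periods $\ell^2$ are pairwise coprime, so the mean of $\prod_{\ell\in\mathcal P}w_\ell$ is the product of the means. Taking for $\mathcal P$ the primes in $(\ell_0,L]$, we obtain
$$
\limsup_{X\to\infty}\frac1{X^2}\sum_{q\le X}|K(f,q)|
\le\limsup_{X\to\infty}\frac1X\sum_{q\le X}\frac{|K(f,q)|}q
\le\prod_{\ell_0<\ell\le L}\Big(1-\frac1{2\ell}\Big).
$$
The product tends to $0$ as $L\to\infty$, because $\sum_\ell1/\ell$ diverges.
\end{proof}

\subsection{Proof of Thm.~\ref{main}}
Let
$$
F(z)=\alpha_Nr_N\left(\binom{N-1}iz^{-i}+\binom{N-1}jz^j\right).
$$
Since $6\mid\beta_N$, we have $\alpha_N\neq0$. Thus $mF$ is nonconstant for every integer $m\ne0$. By Thm.~\ref{general}, for $q\ge2$,
$$
\sum_{\substack{0<p<q\\(p,q)=1}}\bbe\big(mR(i,j)q^{N-2}s_{ij}(p,q)\big)=K(mF,q).
$$
Prop.~\ref{average} with $f=mF$ now gives \eqref{criterion}, and the theorem follows. \qed

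\begin{remark}
The Laurent polynomial $m_1z+m_2F(z)$ is nonconstant for all integers $(m_1,m_2)\ne(0,0)$. So the same proof shows that the points $\big(p/q,\,R(i,j)q^{N-2}s_{ij}(p,q)\big)$ are equidistributed modulo $\FZ^2$, which is \cite[Thm.~1.3]{LJC}.
\end{remark}

\begin{remark}
The pointwise estimate $K(mF,q)\ll q^{1/2+\epsilon}$, an intermediate step in \cite{JL}, is bypassed here and not reproved. It gives a power saving in \eqref{criterion}, which Prop.~\ref{average} does not give and Thm.~\ref{main} does not require.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AM} G. Almkvist and A. Meurman, \emph{Values of Bernoulli polynomials and Hurwitz's zeta function at rational points}, C. R. Math. Rep. Acad. Sci. Canada \textbf{13} (1991), 104--108.

\bibitem{Apostol} T. M. Apostol, \emph{Generalized Dedekind sums and transformation formulae of certain Lambert series}, Duke Math. J. \textbf{17} (1950), 147--157.

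\bibitem{Carlitz} L. Carlitz, \emph{Some theorems on generalized Dedekind sums}, Pacific J. Math. \textbf{3} (1953), 513--522.

\bibitem{CJL} H. Chae, B. Jun and J. Lee, \emph{An analogue of the Rademacher function for generalized Dedekind sums in higher dimension}, arXiv:1406.3563.

\bibitem{DL} J. Denef and F. Loeser, \emph{Weights of exponential sums, intersection cohomology, and Newton polyhedra}, Invent. Math. \textbf{106} (1991), 275--294.

\bibitem{Hooley} C. Hooley, \emph{On the distribution of the roots of polynomial congruences}, Mathematika \textbf{11} (1964), 39--49.

\bibitem{IR} K. Ireland and M. Rosen, \emph{A Classical Introduction to Modern Number Theory}, 2nd ed., Grad. Texts in Math. 84, Springer, 1990.

\bibitem{JL} B. Jun and J. Lee, \emph{Equidistribution of generalized Dedekind sums and exponential sums}, arXiv:1303.2331.

\bibitem{KS} E. Kowalski and K. Soundararajan, \emph{Equidistribution from the Chinese Remainder Theorem}, arXiv:2003.12965.

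\bibitem{LJC} J. Lee, B. Jun and H. Chae, \emph{Higher Hickerson formula}, arXiv:1608.02472.

\bibitem{Myerson} G. Myerson, \emph{Dedekind sums and uniform distribution}, J. Number Theory \textbf{28} (1988), 233--239.

\bibitem{RG} H. Rademacher and E. Grosswald, \emph{Dedekind Sums}, Carus Math. Monographs 16, Math. Assoc. America, 1972.

\bibitem{RW} H. Rademacher and A. Whiteman, \emph{Theorems on Dedekind sums}, Amer. J. Math. \textbf{63} (1941), 377--407.

\bibitem{Vardi} I. Vardi, \emph{A relation between Dedekind sums and Kloosterman sums}, Duke Math. J. \textbf{55} (1987), 189--197.

\bibitem{Weyl} H. Weyl, \emph{\"Uber die Gleichverteilung von Zahlen mod.\ Eins}, Math. Ann. \textbf{77} (1916), 313--352.

\end{thebibliography}

\end{document}
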